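# A short proof of the Ayzenberg–Masuda–Sato presentation of the second cohomology of Hessenberg varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayzenberg, Masuda and Sato presented the integral second cohomology of a connected regular semisimple Hessenberg variety by generators and relations. We give a short proof. An equivariant class of degree two is encoded by a function on the subsets of $\{1,\dots,n\}$. In these coordinates the generators are triangular, so spanning and independence are read off together. We also give a short proof of their theorem in higher degree. Neither proof uses Betti numbers or induction on $n$.

## 1. Statements and previous work

Cohomology has integer coefficients. Let $n\ge2$, and let $h:[n]\to[n]$ be nondecreasing with $h(j)\ge j$. Let $S$ be a diagonal matrix with distinct eigenvalues, and put
$$X=\{V_\bullet\in \mathrm{Fl}(n): SV_j\subset V_{h(j)}\text{ for all }j\}.$$
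The diagonal torus $T$ acts on $X$, and its fixed points are indexed by $\mathfrak S_n$.

Call a pair $p<q$ in $[n]$ an *edge* if $q\le h(p)$. Call a pair $p<q$ *good* for a map $f:\mathfrak S_n\to\mathbb Z[t_1,\dots,t_n]$ if
$$f(w)\equiv f(w\cdot(p\,q))\pmod{t_{w(p)}-t_{w(q)}}\qquad\text{for all }w\in\mathfrak S_n .$$
Our starting point is the same as that of [AMS].

**GKM description** ([T]; over $\mathbb Z$, see [AHM, §2.2]). *The ring $H_T^*(X)$ consists of the maps $f$ for which every edge is good. Polynomial degree $e$ corresponds to cohomological degree $2e$. Moreover $H^*(X)=H_T^*(X)/(t_1,\dots,t_n)$, where $t_k$ denotes the constant map.*

In particular, $H_T^*(\mathrm{Fl}(n))$ is the subring of maps for which all pairs are good, and restriction to $X$ is the inclusion. The *dot action* of $\mathfrak S_n$ is $(\sigma\cdot f)(w)=\sigma(f(\sigma^{-1}w))$, where $\sigma(t_k)=t_{\sigma(k)}$.

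With the convention $h(0)=1$, set
$$J=\{j\in[n-2]:h(j-1)=h(j)=j+1\},$$
$$L=\{j\in[n-2]:h(j-1)=j,\ h(j)=j+1\}.$$
These are the sets $\bot(h)\setminus\{n-1\}$ and $\mathsf L(h)\setminus\{n-1\}$ of [AMS]. Write $w[j]=\{w(1),\dots,w(j)\}$, and let $\mathbf 1(P)$ be $1$ if $P$ holds and $0$ otherwise. Define
$$
\begin{aligned}
x_i(w)&=t_{w(i)},\\
y_{j,k}(w)&=\mathbf 1(k\in w[j])\prod_{m=j+1}^{h(j)}(t_k-t_{w(m)}),\\
\tau_A(w)&=\mathbf 1(w[j]=A)\,(t_{w(j)}-t_{w(j+1)})\qquad(A\subset[n],\ j=|A|\in L).
\end{aligned}
$$
These are the classes used in [AMS]; the $y_{j,k}$ come from [AHHM]. We use the same letters for their images in $H^*(X)$. Let $M^{(n-j,j)}$ be the complex permutation representation on the $j$-subsets of $[n]$, and let $M^{(n)}$ be the trivial representation.

The main theorem of [AMS] is the following.

**Theorem 1** ([AMS, Theorems 5.1 and 5.2]). *Suppose $h(j)\ge j+1$ for all $j<n$. Then $H^2(X)$ is the abelian group with generators*
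$$x_i\ \ (i\in[n]),\qquad y_{j,k}\ \ (j\in J,\ k\in[n]),\qquad \tau_A\ \ (|A|\in L)$$
*and defining relations*
$$\sum_{i=1}^n x_i=0,\qquad \sum_{k=1}^n y_{j,k}=x_1+\dots+x_j-jx_{j+1}\ \ (j\in J),\qquad \sum_{|A|=j}\tau_A=x_j-x_{j+1}\ \ (j\in L).$$
*Under the dot action,*
$$H^2(X)\otimes\mathbb C\cong(n-1-|J|-|L|)\,M^{(n)}\ \oplus\ |J|\,M^{(n-1,1)}\ \oplus\ \bigoplus_{j\in L}M^{(n-j,j)}.$$

Its higher-degree version is as follows.

**Theorem 2** ([AMS, Theorem 6.1 and Corollary 6.2]). *Suppose $d\ge2$ and $h(j)\ge\min(j+d,n)$ for all $j$. Put $\Lambda=\{j:h(j)=j+d<n\}$. The restriction $H^{2e}(\mathrm{Fl}(n))\to H^{2e}(X)$ is bijective for $e<d$ and injective for $e=d$. The group $H^{2d}(X)$ is obtained from $H^{2d}(\mathrm{Fl}(n))$ by adjoining generators $y_{j,k}$ $(j\in\Lambda,\ k\in[n])$ with defining relations*
$$\sum_{k=1}^n y_{j,k}=\sum_{i=1}^j\prod_{m=j+1}^{j+d}(x_i-x_m)\qquad(j\in\Lambda).$$
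*The dot action is trivial below degree $2d$, and in the representation ring*
$$H^{2d}(X)\otimes\mathbb C=\big(b_{2d}(\mathrm{Fl}(n))-|\Lambda|\big)M^{(n)}+|\Lambda|\,M^{(n-1,1)}.$$

The displayed definition of $\Lambda$ in the arXiv text of [AMS] also admits $j=n-d$. This is a misprint: their proof uses $j+d<n$, and the case $X=\mathrm{Fl}(n)$ shows that this restriction is needed.

### Previous proofs

- Chow [C] computed the linear coefficient of the chromatic quasisymmetric function using $P$-tableaux. By the Brosnan–Chow theorem [BC], this gives the character of $H^2(X)$.
- Cho, Hong and Lee [CHL] obtained generators and a permutation module decomposition of the second cohomology from the Białynicki-Birula decomposition.
- Ayzenberg, Masuda and Sato [AMS] proved the integral presentations above. Each of their proofs has two inductions through smaller Hessenberg functions. One computes Betti numbers, the other proves generation, and then ranks are compared.
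- Kiem and Lee [KL, §6] recovered low-degree character formulas of [AMS] by iterated blowups of generalized Hessenberg varieties.
- Lesnevich [Le] generalized the method of [AMS], over $\mathbb C$, to linear splines for arbitrary connected graphs, again with a spanning argument and a separate dimension computation. His Theorem C generalizes the case $e<d$ of Theorem 2 over $\mathbb C$.

### What is new

The theorems are those of [AMS]; the contribution here is their proofs. Theorem 1 is reduced to one four-term identity for set functions, which is solved one cardinality at a time. This produces a $\mathbb Z$-basis directly, with no rank comparison and no auxiliary varieties. For Theorem 2 we compute the obstruction to extending a class to the flag variety, using the same set functions on a three-element set.

Two ideas are borrowed. The encoding in Lemma 3 is classical. It is the formula for the Lovász extension [Lo], or equivalently the description of a piecewise linear function on the fan of the permutohedral variety by its values on the rays. The use of several disjoint paths to force a congruence, as in Lemma 4, appears in [Le].

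## 2. The classes and their relations

Every pair is good for $t_k$ and $x_i$, and hence for any polynomial in them. Each of $y_{j,k}$ and $\tau_A$ is such a polynomial times an indicator. So we only need to check the congruence when passing from $w$ to $w\cdot(p\,q)$ changes the indicator. This requires $p\le j<q$.

For $\tau_A$ we have $j\in L$, so the only such edge is $(j,j+1)$. Along it, both values are multiples of $t_{w(j)}-t_{w(j+1)}$.

For $y_{j,k}$ we may assume by symmetry that $k=w(p)$. Then one value is $0$, and the other has the factor $t_{w(p)}-t_{w(q)}$ provided $q\le h(j)$. Thus
$$(p,q)\text{ is good for }y_{j,k}\text{ unless }p\le j\text{ and }q>h(j).\tag{1}$$
Since $h$ is nondecreasing, every edge is good. So all our classes lie in $H_T^*(X)$.

Evaluating at any $w$ gives
$$\sum_i x_i=\sum_k t_k,\qquad \sum_k y_{j,k}=\sum_{i=1}^j\prod_{m=j+1}^{h(j)}(x_i-x_m),\qquad \sum_{|A|=j}\tau_A=x_j-x_{j+1}.$$
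Hence the relations in both theorems hold in $H^*(X)$. The definitions also give
$$\sigma\cdot x_i=x_i,\qquad\sigma\cdot y_{j,k}=y_{j,\sigma(k)},\qquad\sigma\cdot\tau_A=\tau_{\sigma(A)}.\tag{2}$$

## 3. Proof of Theorem 1

We abbreviate $B\cup\{a\}$ to $Ba$ and $B\cup\{a,b\}$ to $Bab$. An *exchange* replaces one element of a subset by another. Any two subsets of the same size in a finite set are connected by exchanges.

**Lemma 3.** *Let $f$ map $\mathfrak S_n$ to integral linear forms, and suppose every pair $(i,i+1)$ is good for $f$. Then there is a unique $F:2^{[n]}\to\mathbb Z$ with $F(\emptyset)=0$ such that, for all $w$,*
$$f(w)=\sum_{i=1}^n\big(F(w[i])-F(w[i-1])\big)\,t_{w(i)}.\tag{3}$$

*Proof.* Equation (3) says exactly that, whenever $w[j]=I$, the number $F(I)$ is the value of $f(w)$ at the point $t_k=\mathbf 1(k\in I)$. We must show that this value does not depend on $w$. Any two permutations with $w[j]=I$ are connected by steps $w\mapsto w\cdot(i\ i{+}1)$ with $i\ne j$. Each step changes $f(w)$ by a multiple of $t_{w(i)}-t_{w(i+1)}$, which vanishes at that point. ∎

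So a class $f\in H_T^2(X)$ is determined by its set function $F$. Evaluating as in the proof gives this table.

| class | $F(I)$ |
|---|---|
| $t_k$ | $\mathbf 1(k\in I)$ |
| $x_i$ | $\mathbf 1(\lvert I\rvert\ge i)$ |
| $x_j-x_{j+1}$ | $\mathbf 1(\lvert I\rvert=j)$ |
| $y_{j,k}$, for $j\in J$ | $\mathbf 1(k\in I\text{ and }\lvert I\rvert\le j)$ |
| $\tau_A$ | $\mathbf 1(I=A)$ |

If $(j,j+2)$ is an edge, then $t_{w(j+1)}$ has the same coefficient in $f(w)$ and in $f(w\cdot(j\ j{+}2))$. By (3), this means
$$F(Bab)-F(Ba)=F(Bcb)-F(Bc)\tag{$E_j$}$$
whenever $|B|=j-1$ and $a,b,c\notin B$ are distinct.

**A basis.** Let $N_j$ be the group of classes whose set function vanishes on all sets of size greater than $j$. Then
$$0=N_0\subset N_1\subset\dots\subset N_{n-2}\subset H_T^2(X).$$
We find a $\mathbb Z$-basis of each successive quotient.

For $1\le j\le n-2$, restricting $F$ embeds $N_j/N_{j-1}$ in the group of integer functions on $j$-sets. The class $x_j-x_{j+1}\in N_j$ gives the constant function $1$. Let $F$ be the set function of an element of $N_j$. Exactly one of the following cases holds.

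*Case $h(j)\ge j+2$.* Identity $(E_j)$ reads $F(Ba)=F(Bc)$; a third element $b$ is available because $j\le n-2$. So $F$ is constant on $j$-sets, and $x_j-x_{j+1}$ is a basis.

*Case $j\in L$.* The $\tau_A$ with $|A|=j$ lie in $N_j$ and give the indicators of the individual $j$-sets. So $x_j-x_{j+1}$ and the $\tau_A$ with $|A|=j$, $A\ne[j]$, form a basis.

*Case $j\in J$.* Here $j\ge2$ and $(j-1,j+1)$ is an edge. For $k<n$ and $C\subset[n]\setminus\{k,n\}$, put
$$D_k(C)=F(Ck)-F(Cn).$$
Identity $(E_{j-1})$ says that $D_k(Bb)=D_k(B)$ when $|B|=j-2$. So on $(j-1)$-sets, $D_k$ is unchanged by exchanges and equals a constant $\alpha_k$. The function
$$F(I)-\sum_{k<n}\alpha_k\mathbf 1(k\in I)\qquad(|I|=j)$$
is therefore invariant under every transposition $(k\,n)$. These generate $\mathfrak S_n$, so the function is constant. Conversely, if such a function is constant, then necessarily $\alpha_k=F(Ck)-F(Cn)$. So $x_j-x_{j+1}$ and the classes $y_{j,k}\in N_j$ with $k<n$ form a basis.

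Finally, $H_T^2(X)/N_{n-2}$ embeds in the integer functions on the $n+1$ sets $[n]$ and $[n]\setminus\{k\}$. On these sets, $x_{n-1}$ gives the constant $1$, and $x_{n-1}-t_k$ gives the indicator of $[n]\setminus\{k\}$. So $x_{n-1},t_1,\dots,t_n$ form a basis.

Together these elements form a basis of $H_T^2(X)$. Replace $x_{n-1}$ and the differences $x_j-x_{j+1}$ by $x_1,\dots,x_{n-1}$, and factor out the $t_k$. We find that $H^2(X)$ has the basis
$$x_i\ \ (i<n),\qquad y_{j,k}\ \ (j\in J,\ k<n),\qquad\tau_A\ \ (|A|=j\in L,\ A\ne[j]).\tag{4}$$

**The presentation.** The relations of Theorem 1 hold by Section 2. They express the remaining generators $x_n$, $y_{j,n}$ and $\tau_{[j]}$, one per relation, in terms of (4). So the abstractly presented group is generated by elements that map to a basis of $H^2(X)$. It therefore maps isomorphically onto $H^2(X)$.

**The representation.** By (2), the vector space with the formal generators as a basis is the representation
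$$nM^{(n)}\oplus|J|\,M^{(n-1,1)}\oplus\bigoplus_{j\in L}M^{(n-j,j)}.$$
The $1+|J|+|L|$ relations are linearly independent and invariant, so passing to the quotient removes that many trivial summands. ∎

## 4. Proof of Theorem 2

Call $q-p$ the *length* of the pair $p<q$. By hypothesis, all pairs of length at most $d$ are edges. The non-edges of length $d+1$ are exactly the pairs $(j,j+d+1)$ with $j\in\Lambda$.

**Lemma 4.** *Suppose all pairs shorter than $(p,q)$ are good for $f$. Then, modulo $t_{w(p)}-t_{w(q)}$, the difference $f(w)-f(w\cdot(p\,q))$ is divisible by $\prod_{p<m<q}(t_{w(p)}-t_{w(m)})$.*

*Proof.* Substitute $t_{w(p)}$ for $t_{w(q)}$. For $p<m<q$ we have $(p\,q)=(p\,m)(m\,q)(p\,m)$, and both $(p,m)$ and $(m,q)$ are good. So the difference vanishes if we also set $t_{w(m)}=t_{w(p)}$. It is therefore divisible by each $t_{w(p)}-t_{w(m)}$, and these are pairwise non-associate primes. ∎

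The product has degree $q-p-1$. If $f$ has smaller degree than this, then $(p,q)$ is good. Applying this to pairs of increasing length gives:

$(*)$ *If $f$ is homogeneous of degree $e$ and all pairs of length at most $e+1$ are good for $f$, then all pairs are good for $f$.*

In particular,
$$H_T^{2e}(X)=H_T^{2e}(\mathrm{Fl}(n))\qquad(e<d).\tag{5}$$

Now let $f\in H_T^{2d}(X)$ and $j\in\Lambda$. Put
$$q=j+d+1,\qquad r=(j\,q),\qquad P(w)=\prod_{j<m<q}(t_{w(j)}-t_{w(m)}).$$
Since $P(w)$ has degree $d$, Lemma 4 gives unique integers $\gamma(w)$ with
$$f(w)-f(wr)\equiv\gamma(w)P(w)\pmod{t_{w(j)}-t_{w(q)}}.\tag{6}$$

**Lemma 5.** *There are unique integers $\alpha_{j,1},\dots,\alpha_{j,n}$ with $\alpha_{j,n}=0$ such that $\gamma(w)=\alpha_{j,w(j)}-\alpha_{j,w(q)}$ for all $w$.*

*Proof.* Let $p<p'$ be consecutive elements of $[n]\setminus\{j,q\}$, and let $s=(p\,p')$. Then $s$ commutes with $r$. Also $(p,p')$ is an edge, because $p'-p\le2\le d$. After setting $t_{w(j)}=t_{w(q)}$ and $t_{w(p)}=t_{w(p')}$, we therefore have
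$$f(ws)=f(w),\qquad f(wsr)=f(wr),\qquad P(ws)=P(w)\ne0.$$
So $\gamma(ws)=\gamma(w)$. These transpositions $s$ generate all permutations of $[n]\setminus\{j,q\}$. Hence $\gamma(w)$ depends only on $w(j)$ and $w(q)$, and we write it as $\gamma(w(j),w(q))$.

Fix a three-element set $K\subset[n]$, and fix an arrangement of the other values in the positions other than $j,j+1,q$. For an ordering $a,b,c$ of $K$, let $w$ be the permutation with $a,b,c$ in these three positions. The monomial $\mu=\prod_{m=j+2}^{q-1}t_{w(m)}$ has degree $d-1$ and does not depend on the ordering. View $f(w)$ as a polynomial in the variables $t_k$, $k\notin K$, with coefficients in $\mathbb Z[t_a,t_b,t_c]$. Let $g(abc)$ be $(-1)^{d-1}$ times the coefficient of $\mu$. It is a linear form in $t_a,t_b,t_c$.

Taking this coefficient is $\mathbb Z[t_a,t_b,t_c]$-linear, so it preserves congruences modulo differences of these three variables. Since $(j,j+1)$ and $(j+1,q)$ are edges, Lemma 3 applies to $g$ and gives a set function $G$ on $K$. Similarly, (6) gives
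$$g(abc)-g(cba)\equiv\gamma(a,c)(t_a-t_b)\pmod{t_a-t_c}.$$
Comparing coefficients of $t_b$ by means of (3), we get
$$\gamma(a,c)=\varphi(a)-\varphi(c),\qquad\text{where }\varphi(u)=G(\{u\})+G(K\setminus\{u\}).$$
This holds for every ordering of $K$. As $K$ was arbitrary, for all distinct $a,b,c\in[n]$ we have
$$\gamma(a,c)=-\gamma(c,a),\qquad\gamma(a,b)=\gamma(a,c)-\gamma(b,c).$$
So the choice $\alpha_{j,k}=\gamma(k,n)$ for $k<n$ works, and it is forced by $\alpha_{j,n}=0$. ∎

We obtain a homomorphism
$$\alpha:H_T^{2d}(X)\to\mathbb Z^{\Lambda\times[n-1]},\qquad f\mapsto(\alpha_{j,k}).$$
Its kernel consists of the classes for which all pairs of length $d+1$ are good. By $(*)$, this kernel is $H_T^{2d}(\mathrm{Fl}(n))$.

Take $j\in\Lambda$ and $k<n$. By (1), the only pair of length $d+1$ that can fail to be good for $y_{j,k}$ is $(j,q)$, where $q=j+d+1$. For that pair, the definition of $y_{j,k}$ gives
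$$\gamma(w)=\mathbf 1(w(j)=k)-\mathbf 1(w(q)=k).$$
Thus $\alpha$ sends these $y_{j,k}$ to the standard basis vectors, and
$$H_T^{2d}(X)=H_T^{2d}(\mathrm{Fl}(n))\oplus\bigoplus_{j\in\Lambda,\ k<n}\mathbb Z\,y_{j,k}.\tag{7}$$

By (5), the ideals generated by $t_1,\dots,t_n$ in $H_T^*(X)$ and in $H_T^*(\mathrm{Fl}(n))$ coincide in degrees at most $2d$. So (5) and (7) also hold in ordinary cohomology, with each summand $\mathbb Z\,y_{j,k}$ still infinite cyclic. The relations of Theorem 2 hold by Section 2, and they just eliminate the generators $y_{j,n}$. This proves the assertions about restriction and the presentation.

Finally, $H^*(\mathrm{Fl}(n))$ is generated by the $x_i$ (Borel's presentation), so by (2) its dot action is trivial. Each $j\in\Lambda$ adjoins one copy of $M^{(n-1,1)}$ and imposes one invariant relation, and these relations are independent. This gives the formula for $H^{2d}(X)\otimes\mathbb C$. ∎

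## References

[AHHM] H. Abe, M. Harada, T. Horiguchi, M. Masuda, *The cohomology rings of regular nilpotent Hessenberg varieties in Lie type A*, arXiv:1512.09072.

[AHM] H. Abe, T. Horiguchi, M. Masuda, *The cohomology rings of regular semisimple Hessenberg varieties for $h=(h(1),n,\dots,n)$*, arXiv:1704.00934.

[AMS] A. Ayzenberg, M. Masuda, T. Sato, *The second cohomology of regular semisimple Hessenberg varieties from GKM theory*, Trudy Mat. Inst. Steklova 317 (2022), 5–26; arXiv:2203.11580.

[BC] P. Brosnan, T. Y. Chow, *Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties*, Adv. Math. 329 (2018), 955–1001.

[C] T. Y. Chow, note on the $e$-positivity of the coefficient of $t$ in $X_G(\mathbf x,t)$, as cited in [AMS].

[CHL] S. Cho, J. Hong, E. Lee, *Permutation module decomposition of the second cohomology of a regular semisimple Hessenberg variety*, arXiv:2107.00863.

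[KL] Y.-H. Kiem, D. Lee, *Birational geometry of generalized Hessenberg varieties and the generalized Shareshian–Wachs conjecture*, arXiv:2208.12282.

[Le] N. R. T. Lesnevich, *Splines on Cayley graphs of the symmetric group*, arXiv:2401.14380.

[Lo] L. Lovász, *Submodular functions and convexity*, in Mathematical Programming: The State of the Art, Springer, 1983, 235–257.

[T] J. Tymoczko, *Permutation actions on equivariant cohomology of flag varieties*, in Toric Topology, Contemp. Math. 460 (2008), 365–384.
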